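# Exact exponents of intrinsic anomalous scaling in spontaneous imbibition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spontaneous imbibition in a two dimensional medium with short-range dichotomic capillary noise, in the high contrast limit where the in-plane surface tension is neglected. Darcy flow is treated on a network of cells, with no linearization and no quasistatic assumption. When the strongly wetting cells are at their percolation threshold, we prove that the interface has intrinsic anomalous scaling with $\alpha=1$ and $\alpha_{loc}=\alpha_s=1/2$, and that its $q$-th moment has local exponent $1/q$ for every $q\ge1$. The dynamic exponent depends on the applied pressure. At low pressure it is $z=d_w\simeq2.88$, where $d_w$ is the walk dimension of critical clusters, and Washburn's law fails. At higher pressure Washburn's law holds and $z=2(d_w-1)\simeq3.76$. Slightly below the threshold, the same roughness exponents hold at late times up to the cluster size.

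## I. Introduction

Interfaces driven through disordered media are usually described by scaling laws. In the Family-Vicsek picture [1], a roughness exponent $\alpha$ and a dynamic exponent $z$ are enough. Many systems need a third, local exponent, and are called anomalous. The anomaly is *super-rough* when the power spectrum at fixed wave number saturates, and *intrinsic* when it keeps growing in time [2].

A standard example is spontaneous imbibition, where capillarity draws a viscous liquid into a porous medium [3]. Experiments in a Hele-Shaw cell with two gap thicknesses found intrinsic scaling with $z\simeq3$ [4], while the first phase field simulations gave super-roughness with $z=4$ [5]. Pradas and Hernández-Machado [6] obtained both behaviors numerically. They found that a high capillary contrast produces intrinsic scaling, and that lowering the applied pressure changes $z$ from about 4 to about 3. They estimated the global exponents from a linearized equation, under assumptions on how the noise scales. Later work treated columnar noise by simulations and an approximate channel model [7]. We know of no derivation of intrinsic scaling from the flow equations for the short-range noise of Refs. [4,6].

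Related ideas come from percolation. Single-valued envelopes of percolation fronts show anomalous multiscaling in simulations of local growth rules [8,9], and jumps of the height are known to produce exponents $1/q$ [10,11]. The length $t^{1/d_w}$ is familiar from diffusion on clusters [12]. The width of a viscous percolation front has been estimated by scaling arguments for continuous noise [13,14], and studied numerically [15].

Our objective is to derive the whole set of exponents from the nonlinear Darcy dynamics. We do so in the high contrast limit, at the percolation threshold of the strongly wetting cells, and for every applied pressure at which the liquid advances. The proofs use known facts about critical percolation, including the recent scaling limit of the random walk on its clusters [16]. They involve no scaling hypothesis.

Section II presents the model. Section III defines the scaling quantities and collects the percolation results we need. Section IV states and proves the results, and Sec. V gives the conclusions.

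## II. The Model

### A. The spontaneous imbibition phenomenon

In the macroscopic description the liquid has velocity $-K\nabla p$, and

$$\nabla^2p=0,\qquad p|_{int}=\sigma\kappa-\eta,\qquad p|_{y=0}=P_a. \tag{1}$$

Here $\sigma$ is the surface tension, $\kappa$ the in-plane curvature and $P_a$ the applied pressure. The capillary pressure $\eta$ is constant on cells. Each cell is independently *strong* ($\eta=\eta_1$) with probability $\rho$, and *weak* ($\eta=\eta_0<\eta_1$) otherwise. The contrast is $\theta=\eta_1-\eta_0$.

#### *Linearized interface equation*

For small slopes and a mean velocity $V(t)\ge0$, Eq. (1) gives [5,6]

$$\partial_t\tilde h_k=-\sigma K|k|^3\tilde h_k-V|k|\tilde h_k+K|k|\tilde\eta_k, \tag{2}$$

where $\tilde\eta_k$ is the transform of $\eta(x,h(x,t))$. Let $\|h\|_k$ be the root mean square of the part of $h$ with wave numbers between $k$ and $2k$. Parseval's identity gives $\|\eta\|_k\le\theta/2$, so

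$$\partial_t\|h\|_k\le-\sigma Kk^3\|h\|_k+Kk\theta .$$

From a flat start, $\|h\|_k\le\theta/\sigma k^2$ at all times. Hence Eq. (2) cannot sustain a growing spectrum, however the noise depends on $h$. Intrinsic scaling requires the nonlinear problem.

### B. The cell network

At high contrast, $\theta$ dominates the curvature pressure at the scale of a cell. We model this limit by setting $\sigma=0$ and keeping one pressure per cell. All our theorems concern this network.

The cells are hexagons with centers $\mathbf x=(x,y)$, where $y\in\mathbb Z$ and $x\in\mathbb Z+y/2$ modulo $L$. The neighbors are $(x\pm1,y)$ and $(x\pm\frac12,y\pm1)$, and distances are graph distances. The rows $y\le0$ form the reservoir, which is full, counts as strong, and has pressure $P_a>-\eta_1$.

Every other cell has a liquid content $s\in[0,1]$, initially zero, and is *full* when $s=1$. A cell that is not full has $p=-\eta$. With $K=1$, the flux between neighbors is

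$$J_{\mathbf x\to\mathbf x'}=(p_{\mathbf x}+\eta_{\mathbf{xx}'})_+-(p_{\mathbf x'}+\eta_{\mathbf{xx}'})_+,\qquad \eta_{\mathbf{xx}'}=\min(\eta_{\mathbf x},\eta_{\mathbf x'}). \tag{3}$$

This is Darcy's law for a link that holds liquid only above the pressure $-\eta_{\mathbf{xx}'}$, that is, Richards' equation with a step conductivity [17]. Air escapes freely. The net inflow vanishes in full cells and equals $\dot s$ in the others.

For a given set of full cells we take the smallest solution with $p\ge-\eta$. It is constructed by starting from $p=-\eta$ and repeatedly raising the pressure of each full cell until its fluxes balance. This iteration is monotone and bounded by $P_a$. Its limit increases with the set of full cells, so *pressures never decrease in time*. The total inflow is bounded, so finitely many cells fill in a finite time.

#### *Washburn's law and integrated pressures*

We define

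$$f=(P_a+\eta_0)_+,\qquad H(t)=2\sqrt{ft}. \tag{4}$$

This is Washburn's law for a medium made only of weak cells.

We split the pressure into $a=(p+\eta_0)_+$ and, on strong cells, $b=\min(p+\eta_1,\theta)$. Let $\Delta F_{\mathbf x}=\sum_{\mathbf x'\sim\mathbf x}(F_{\mathbf x'}-F_{\mathbf x})$, and let $\Delta_S$ be the same sum restricted to links between strong cells. Equation (3) gives $\dot s=\Delta a+\Delta_Sb$. Following the usual time integration of Hele-Shaw problems [18], we put $u=\int_0^ta\,dt'$ and $v=\int_0^tb\,dt'$. Then

$$s=\Delta u+\Delta_Sv\quad(y\ge1),\qquad 0\le u\le u|_{y=0}=H^2/4. \tag{5}$$

**Lemma 1.** *In the rows $y\ge1$:*

*(i) Cells with $u>0$ or $v>0$ are full, and every full cell is joined to the reservoir by full cells. A strong cell with $u>0$ has $b=\theta$ from then on.*

*(ii) $\Delta_Sb\le0$ on full cells, and $0\le\Delta_Sb\le\dot s$ on the others. Consequently $\Delta u\ge0$, and $\Delta_Sv$ increases by at most 1 over any time interval.*

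*Proof.* Cells that are not full have $a=b=0$ and emit no liquid. Also, $a>0$ implies $b=\theta$, and $a$ never decreases. This gives (i).

On a cell that is not full, both $\Delta a$ and $\Delta_Sb$ are nonnegative. On a full strong cell with $a>0$, $b$ is maximal, so $\Delta_Sb\le0$. On one with $a=0$ we have $\Delta_Sb=-\Delta a\le0$. Integration in time gives the last claim and $\Delta_Sv\le s$, which is $\Delta u\ge0$. ∎

## III. Scaling of rough interfaces

The height $h(i,t)$ is the largest $y$ of a full cell in the column $\lfloor x\rfloor=i$. With $\langle\cdot\rangle$ the average over samples, we set

$$G_q(\ell,t)=\langle|h(i+\ell,t)-h(i,t)|^q\rangle .$$

The squared local width $w(\ell,t)^2$ is the mean variance of $h$ over $\ell$ consecutive columns, and the global width is $W=w(L,t)$. The integrated spectrum is $\Sigma(k,t)=\sum_{|k'|\ge k}\langle|\tilde h_{k'}|^2\rangle$, normalized so that the nonzero modes add up to $W^2$.

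With a correlation length $\xi\sim t^{1/z}$, the exponents are defined by [2]

$$W\sim\xi^\alpha\sim t^\beta,\qquad w\sim\ell^{\alpha_{loc}}\xi^{\alpha-\alpha_{loc}},\qquad \Sigma\sim k^{-2\alpha_s}\xi^{2(\alpha-\alpha_s)}, \tag{6}$$

for $\ell,1/k\ll\xi$. At fixed $\ell$, $w\sim t^{\beta^*}$. The scaling is intrinsic when $\alpha_{loc}=\alpha_s<\alpha$.

#### *Scaling properties of the quenched noise*

The strong cells form site percolation on the triangular lattice, with threshold $\rho=1/2$. In statements about percolation we give auxiliary independent types to the reservoir cells too. The *walk* is the process with generator $\Delta_S$ in that configuration, and $E_{\mathbf x}$ is its expectation from $\mathbf x$. We use three known facts at $\rho=1/2$.

**(P1)** Crossings of a rectangle of fixed shape, by either type of cell, have probability bounded below at all scales. Events that are increasing in the same type are positively correlated. The number of clusters of diameter comparable to a box is tight [19].

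**(P2)** A cell has a strong path to distance $n$ with probability $n^{-5/48+o(1)}$ [20].

**(P3)** There is an exponent $\zeta\in[3/4,4/3]$ with the following property (Ref. [16], Theorems 1.1 and 1.5 and Corollary 1.2). Take the $m$-th largest cluster, by diameter, of an $n\times n$ lozenge. Rescale its resistance metric by a suitable factor $n^{\zeta+o(1)}$, its mass by $n^{91/48+o(1)}$ and its positions by $n$. It then converges in law, in the Gromov-Hausdorff-Prokhorov sense with embedding, to a compact space. On the time scale $n^{d_w+o(1)}$, where

$$d_w=91/48+\zeta,$$

the walk from convergent starting points converges to a diffusion. This last step is Croydon's theorem [21], which also applies along subsequences.

The published numerical estimate is $d_w\simeq2.878$ [22]. We use it only to quote decimal values.

**Lemma 2.** *Fix $\epsilon>0$. With probability tending to 1 as $n\to\infty$:*

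*(a) In every strong cluster of diameter at least $n$ that lies, with its neighbors, in $[-10n,10n]^2$, all mean hitting times are at most $n^{d_w+\epsilon}$.*

*(b) From every strong cell of $[0,n]^2$, the exit time $\tau$ from $[-n,2n]^2$ satisfies $E_{\mathbf x}\exp(-\tau/n^{d_w-\epsilon})\le1/2$.*

*Proof.* Enclose the box in a lozenge of comparable size. Only clusters of diameter comparable to $n$ matter, so by (P1) it suffices to treat the $m$-th largest for fixed $m$.

A mean hitting time is at most the mass of the cluster times its resistance diameter. Thus (P3) gives (a).

For (b), couple the clusters so that they converge almost surely, and start the walk at the worst cell. By compactness, every subsequence has a further one along which these cells converge. The limit process is continuous, so the probability that $\tau\le2n^{d_w-\epsilon}$ tends to zero. The expectation is at most $e^{-2}+o(1)$. ∎

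## IV. Analytical Results

### A. Variation in the applied pressure

**Theorem 1.** *Let $\rho=1/2$, and let $t\to\infty$ with $t^{1/2}\le L\le t^N$ for some fixed $N$. Put $\xi=t^{1/z}$, where*

$$z=\begin{cases}d_w,&-\eta_1<P_a\le-\eta_0,\\ 2(d_w-1),&P_a>-\eta_0.\end{cases}$$

*For fixed $q\ge1$ and $0<\gamma<1$, and uniformly in $\ell$,*

$$\begin{aligned}
\langle h\rangle&=H(t)+\xi\,t^{o(1)},\\
G_q(\ell,t)&=\ell\,\xi^{q-1}t^{o(1)}&&(1\le\ell\le\xi^\gamma),\\
w(\ell,t)^2&=\xi\min(\ell,\xi)\,t^{o(1)}&&(2\le\ell\le L),\\
\Sigma(k,t)&=\xi\,k^{-1}t^{o(1)}&&(k=\xi^{-\gamma}).
\end{aligned}\tag{7}$$

Comparison with Eq. (6) gives Table I. In both regimes $G_q^{1/q}\sim\ell^{1/q}$.

| Applied pressure | $\langle h\rangle$ | $\alpha$ | $\alpha_{loc}=\alpha_s$ | $z$ | $\beta=1/z$ | $\beta^*=1/(2z)$ |
|---|---|---|---|---|---|---|
| $-\eta_1<P_a\le-\eta_0$ | $t^{1/d_w}$ | 1 | 1/2 | $d_w\simeq2.88$ | 0.347 | 0.174 |
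| $P_a>-\eta_0$ | $2\sqrt{ft}$ | 1 | 1/2 | $2(d_w-1)\simeq3.76$ | 0.266 | 0.133 |

*Table I. Scaling exponents at the percolation threshold.*

The two values of $z$ have a simple interpretation. A strong cluster of size $\xi$ takes a time $\xi^{d_w}$ to fill. At low pressure it has the whole time $t$ available. At higher pressure a compact front overtakes it after a time $\xi/\dot H\sim\xi\sqrt t$. The main difficulty is to show that this compact front stays nearly flat while the clusters draw liquid from it.

#### *Typical samples*

Fix a large final time $T$ and a small $\epsilon<1/200$. With $\xi=T^{1/z}$, set

$$\lambda=\lfloor\xi^{1-\epsilon}\rfloor,\qquad\Lambda=\lceil\xi^{1+\epsilon}\rceil,\qquad\delta=\Lambda^{0.99},\qquad A=\lceil\ln^2T\rceil .$$

Then $\delta\ll\lambda$ and $A\Lambda\ll T^{1/2}\le L$. Let $M=\theta T$ if $f=0$, and $M=\theta\Lambda H(T)/(2f)$ otherwise. In both cases $M\le C\xi^{d_w+\epsilon}$ and $M\le CT$. Constants $c,C>0$ never depend on $T$.

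Let $\mathcal G$ be the event that the following hold throughout the rows $0\le y\le T$.

**(G1)** No strong path crosses an $n\times An$ rectangle in the long direction, for either orientation and $1\le n\le4\Lambda$.

**(G2)** In each $\Lambda\times\Lambda$ box, at most $\Lambda^{1.95}$ cells have a strong path to distance $\Lambda^{1/2}$.

**(G3)** From each strong cell, the time $\tau$ at which the walk reaches distance $\Lambda/4$ satisfies $E_{\mathbf x}e^{-\tau/M}\le T^{-10}$.

We claim that $\mathcal G$ fails with probability smaller than any power of $1/T$. There are only polynomially many locations, so it suffices to check each one.

For (G1), each of the $A$ squares in the rectangle is independently blocked with probability at least $c$.

For (G2), the mean count is $\Lambda^{2-5/96+o(1)}\ll\Lambda^{1.95}$. The counts in sub-boxes of side $\Lambda^{1/2}$ split into a bounded number of independent families. Hoeffding's inequality bounds the failure probability by $C\exp(-c\Lambda^{0.9})$.

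For (G3), tile the periodically extended medium by boxes of side $n=\lfloor\Lambda/A^2\rfloor$. Call a box *slow* if, from each of its strong cells, the exit time $\tau'$ from the tripled box has $E_{\mathbf x}e^{-\tau'/M}\le1/2$. Since $M\le n^{d_w-c}$, Lemma 2(b) shows that a box fails to be slow with probability $\epsilon_T\to0$.

There are at most $8^A$ self-avoiding chains of $A$ touching boxes from a given start. Slowness has a finite range of dependence. So the probability that some such chain has fewer than $A/2$ slow boxes is at most $16^A\epsilon_T^{cA}$. If there is none, the walk must enter a slow box and leave its triple at least $cA$ times in succession before $\tau$. The strong Markov property gives $E_{\mathbf x}e^{-\tau/M}\le2^{-cA}\le T^{-10}$.

#### *Position of the front*

**Lemma 3.** *On $\mathcal G$, for all $t\le T$ and with $H=H(t)$:*

*(a) $u>0$ for $1\le y\le H-\delta$;*

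*(b) $u\le T^{-10}$ for $y\ge H+\delta$;*

*(c) no full cell has $y>H+\Lambda/2$.*

*Proof.* We may assume that for all $t'<t$,

$$u(t')>0\ \text{ for }1\le y\le H(t')-\Lambda,\qquad\text{and no cell with }y>H(t')+\Lambda\text{ is full}. \tag{8}$$

Indeed, Eq. (8) holds initially. Once (a) and (c) are derived at time $t$, it extends beyond $t$, because $u$ increases, $H$ is continuous and filling times are isolated.

If $f=0$, then $u=0$ and only Step 4 is needed.

*Step 1: the liquid carried by the clusters is a small perturbation.* At each instant, the current $b_{\mathbf x}-b_{\mathbf x'}$ on strong links has no cycles. It is therefore a sum of weighted paths $\omega$ along which $b$ strictly decreases, each from a source $\mathbf o_\omega$ to a sink $\mathbf e_\omega$. Integrating in time,

$$\Delta_Sv=\sum_\omega m_\omega(\mathbf 1_{\mathbf e_\omega}-\mathbf 1_{\mathbf o_\omega})\qquad(y\ge1).$$

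By Lemma 1(ii), the total weight ending at any cell is at most 1.

On a path used at time $t'$, all cells but the last are full. All but the first have $b<\theta$, and hence $u(t')=0$. By Eq. (8) the path lies in a horizontal strip of height $2\Lambda+2$. By (G1) it stays within distance $CA\Lambda$ of its end.

Put $H'=\lceil H\rceil+2\Lambda$ and $d=H'-y$. Let $\Gamma$ be the Dirichlet Green function of $-\Delta$ in the infinite half plane below row $H'$. The lattice potential kernel is a multiple of the logarithm of the Euclidean distance $r$, plus a constant and an error $O(r^{-2})$ [23]. The method of images then gives, for neighbors $\mathbf x',\mathbf x''$,

$$0\le\Gamma(\mathbf x,\mathbf x')\le C\ln(2+d),\qquad|\Gamma(\mathbf x,\mathbf x')-\Gamma(\mathbf x,\mathbf x'')|\le\frac{Cd}{(1+|\mathbf x-\mathbf x'|)^2}.$$

Summing over all paths and their periodic copies, define

$$\phi(\mathbf x)=\sum_\omega m_\omega[\Gamma(\mathbf x,\mathbf o_\omega)-\Gamma(\mathbf x,\mathbf e_\omega)].$$

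Then $\Delta\phi=\Delta_Sv$, so $U=u+\phi$ satisfies $\Delta U=s$ for $1\le y<H'$.

Consider a path that stays within distance $D$ of its end $\mathbf e$. It contributes at most $Cm_\omega\ln T$ to $|\phi(\mathbf x)|$ if $|\mathbf x-\mathbf e|\le2D$, and at most $Cm_\omega Dd/|\mathbf x-\mathbf e|^2$ otherwise. The ends lie in a strip of height $H'\le T$, so the sum over all such paths is at most $C(D^2+Dd)\ln T$.

We apply this with $D=\Lambda^{1/2}$ to the paths that are that short. For the remaining paths $D=CA\Lambda$, and (G2) reduces the sum by a factor $C\Lambda^{-0.05}$. For $0\le y\le H+\Lambda+1$ we have $d\ge\Lambda-1$, and therefore

$$|\phi|\le CA^3\Lambda^{0.95}d\le j\,(H'-y),\qquad j=\Lambda^{0.96}. \tag{9}$$

*Step 2: comparison with flat fronts.* The parabola $Q=(Y-y)^2/4$ has $\Delta Q=1$. Let $\delta_0=6\sqrt{j\Lambda}$, so that $j\ll\delta_0\ll\delta$.

First take $Y=\lfloor H-\delta_0\rfloor$. If $Y<1$, claim (a) is empty. Otherwise $U-Q$ is superharmonic for $0<y<Y$. On row 0 it is at least $\delta_0H/4-j(H+3\Lambda)\ge-3j\Lambda$, and on row $Y$ it is also at least $-3j\Lambda$. The minimum principle and Eq. (9) give

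$$u\ge\tfrac14(Y-y)^2-j(Y-y)-6j\Lambda .$$

This is positive for $Y-y\ge\delta_0$, which proves (a).

Next take $Y=\lceil H+\delta_0\rceil$. Now $U-Q$ is harmonic on the finite set $\{u>0,\ y\ge1\}$. On row 0 it is at most $-\delta_0H/2+j(H+3\Lambda)\le3j\Lambda$. On the other boundary cells $u=0$, so

$$U-Q\le j(|Y-y|+2\Lambda)-\tfrac14(Y-y)^2\le j^2+2j\Lambda\le3j\Lambda .$$

Hence $u\le M_0=5j\Lambda$ on row $Y$. Since $u$ is subharmonic and vanishes for large $y$, the same bound holds above that row.

*Step 3: decay of $u$.* Above row $Y$, weak cells have $\Delta u=s\ge u/M_0$, and strong cells have $\Delta u\ge0$. Let $I(y)=\sum_xu^2$. Summing the identity $\Delta(u^2)=2u\Delta u+\sum_{\mathbf x'\sim\mathbf x}(u_{\mathbf x'}-u_{\mathbf x})^2$ over a row gives

$$I(y+1)+I(y-1)-2I(y)\ge\frac1{M_0}\sum_{\rm weak}u^2+\sum_x(u_{x+1}-u_x)^2\ge\frac{c\,I(y)}{AM_0}.$$

For the last inequality, (G1) places a weak cell within $A$ steps of every cell of the row. The Cauchy-Schwarz inequality then gives

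$$I\le CA\sum_{\rm weak}u^2+CA^2\sum_x(u_{x+1}-u_x)^2,$$

and $A\le M_0$. By the maximum principle in $y$,

$$I(Y+n)\le LM_0^2\exp(-cn/\sqrt{AM_0}).$$

Since $\delta/\sqrt{AM_0}$ grows as a power of $T$, this proves (b).

*Step 4: reach of the clusters.* In the rows $y\ge H+\delta+1$ we have $v\le M$. This is clear if $f=0$. If $f>0$, Eq. (8) shows that these rows had no full cell while $H(t')\le H-\Lambda$. So $b\le\theta$ has acted there for a time at most $\Lambda H/(2f)$.

By (b), strong cells in these rows satisfy

$$\Delta_Sv=s-\Delta u\ge v/M-6T^{-10}.$$

A walk started at $y\ge H+\Lambda/3$ stays in these rows until the time $\tau$ of (G3). The Feynman-Kac formula gives

$$v\le M\,E_{\mathbf x}e^{-\tau/M}+6MT^{-10}\le7MT^{-10}.$$

By Eq. (5), $s<1$ for $y>H+\Lambda/2$, which is (c). ∎

From now on $t=T$. On $\mathcal G$, all heights lie in $[H-\delta-1,H+\Lambda/2]$, an interval of length at most $\Lambda$.

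#### *Upper bound on the local fluctuations*

We first show that on $\mathcal G$ the interface has no thin spikes. Take an integer $Y$ with $\min h\le Y<h(i)$. Let $n(i,Y)$ be the number of columns in the maximal run around $i$ on which $h>Y$. We claim that

$$h(i)-Y\le4A\,n(i,Y). \tag{10}$$

We may assume $n\le\Lambda$. The two columns flanking the run have no full cell above row $Y$, so $u=0$ there. A simple random walk between them hits one of them, with probability at least $1/2$, before it descends $Cn$ rows. Since $u$ is subharmonic and at most $fT$, it follows that $u\le CTe^{-c(y-Y)/n}$ in this channel.

Thus weak cells of the channel with $y\ge Y+An$ have $s=\Delta u<1$. The top cell of column $i$ is joined to the reservoir by full cells. That path must descend inside the channel, and it is strong until it reaches row $Y+An$. By (G1) this part spans at most $A(n+1)$ rows, which proves Eq. (10).

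Each run above level $Y$ contributes 2 to the total variation of $h$. Therefore

$$\sum_i|h(i+1)-h(i)|=2\sum_i\sum_{Y=\min h}^{h(i)-1}\frac1{n(i,Y)}\le8AL(1+\ln\Lambda).$$

Outside $\mathcal G$ we have $h\le CLT$ by volume conservation, so that event contributes negligibly to all moments. The triangle inequality and translation invariance give, for every $\ell\ge1$,

$$G_q(\ell,T)\le CA^2\,\ell\,\Lambda^{q-1}. \tag{11}$$

#### *Lower bound on the local fluctuations*

We construct a full overhang that no other liquid covers. Let $y_0=0$ if $f=0$, and $y_0=\lceil H+\delta\rceil+1$ otherwise. On $\mathcal G$, no weak cell above row $y_0$ is full. In this construction we measure $y$ and $h$ from that row.

Let $R$ be the union of the stem $[0,\lambda]\times[-2\lambda,5\lambda]$ and the arm $[0,8\lambda]\times[4\lambda,5\lambda]$. Let $R^+$ be obtained by enlarging both rectangles by $\lambda$ on every side. The event $\mathcal E$ requires:

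1. Strong crossings of the stem and of the arm in their long directions.
2. A weak circuit around $R$ in $R^+\setminus R$.
3. Two *floors*, which are weak horizontal crossings of $[-64\lambda,0)\times(0,\lambda]$ and $(\lambda,64\lambda]\times(0,\lambda]$.
4. Two *walls*. The right one consists of a weak vertical crossing of $[r,2r]\times(0,2r]$ and a weak horizontal crossing of $[r,4r]\times(0,r]$, for $r=32\lambda,64\lambda,128\lambda,\dots$ up to the first value above $\Lambda$. The left one uses the mirror rectangles.

Let $\mathcal E_4$ be the last requirement alone. By (P1), $P(\mathcal E_4)\ge c(\lambda/\Lambda)^{C_0}$ for an absolute constant $C_0$. The strong and weak requirements involve disjoint sets of cells, so (P1) also gives $P(\mathcal E)\ge cP(\mathcal E_4)$.

Let $\mathcal B$ be the failure of Lemma 2(a) at $n=\lambda$. It is independent of $\mathcal E_4$ and has probability $o(1)$. Thus $P(\mathcal E\cap\mathcal B)=o(P(\mathcal E_4))$, and

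$$P\big((\mathcal E\cap\mathcal G)\setminus\mathcal B\big)\ge c(\lambda/\Lambda)^{C_0}. \tag{12}$$

On this event, let $\mathcal C\subset R^+$ be the cluster of the two strong crossings.

*The cluster is full.* We choose a time $t_1$ and a *base* of $\mathcal C$ on which $\hat v=v(T)-v(t_1)$ has a constant value $M'$.

- If $f=0$, take $t_1=0$ and the cells with $y\le0$. Then $M'=(P_a+\eta_1)T$.
- If $f>0$, take $H(t_1)=H(T)-\lambda/2$ and the cells with $y\le-\lambda$. Lemmas 3(a) and 1(i) give $b=\theta$ there after $t_1$, so $M'=\theta(T-t_1)\ge c\lambda\sqrt T$.

In both cases $M'\ge c\lambda\xi^{d_w-1}\gg\lambda^{d_w+\epsilon}$.

Off the base, the Laplacian of $\hat v$ within $\mathcal C$ is at most 1, by Lemma 1(ii). Any links to reservoir cells outside $\mathcal C$ only add nonnegative terms to $\Delta_S\hat v$. The mean hitting time $\psi$ of the base has Laplacian $-1$. The minimum principle gives $\hat v\ge M'-\psi>0$, so $\mathcal C$ is full.

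*Nothing covers it.* Join the two floors by a segment across the stem. Together with the walls, this gives a path whose two ends are above height $\Lambda$. Each of its cells is weak or lies inside the circuit. Below height $\Lambda$, this path separates the region $3\lambda\le x\le13\lambda$, $y>\lambda$ from row 0.

A full cell of that region is joined to row 0 through full strong cells, which stay below height $\Lambda$. If the cell were outside the circuit, this connection could meet neither the circuit nor the separating path. So every full cell of the region lies inside the circuit, and has $y\ge3\lambda$ and $x\le9\lambda$.

It follows that each column $3\lambda\le i\le12\lambda$ has either $h\ge3\lambda$ or $h\le\lambda$. The first case occurs for $i<8\lambda$ and the second for $i>9\lambda$. For $\ell\le\lambda$, each residue class modulo $\ell$ thus contains an $i$ in this range with $|h(i+\ell)-h(i)|\ge2\lambda$. By Eq. (12) and translation invariance,

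$$G_q(\ell,T)\ge c\,\ell\,\lambda^{q-1}(\lambda/\Lambda)^{C_0}\qquad(1\le\ell\le\lambda). \tag{13}$$

#### *Global and local scaling exponents*

We now finish the proof of Theorem 1. Since $\epsilon$ is arbitrary, Eqs. (11) and (13) give the claim for $G_q$.

For the mean height, Lemma 3 and the overhang give

$$c\lambda(\lambda/\Lambda)^{C_0}-2\delta\le\langle h\rangle-H\le\Lambda .$$

The term $2\delta$ is negligible when $\epsilon$ is small.

For $2\le\ell\le\lambda$, the claim for $w$ follows from the identity $w(\ell)^2=\ell^{-2}\sum_{n<\ell}(\ell-n)G_2(n)$. For larger $\ell$, division into windows of length $\lambda$ gives $w(\lambda)^2/2\le w(\ell)^2\le C\Lambda^2$.

Finally, $G_2(\ell)=\sum_{k'}4\sin^2(k'\ell/2)\langle|\tilde h_{k'}|^2\rangle$. Averaging over $\ell\le C/k$ and using Eq. (11) gives $\Sigma(k)\le\xi k^{-1}T^{o(1)}$ for all $k$. Applying this bound to the dyadic bands below $k$ yields

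$$G_2(\ell)\le4\Sigma(k)+\ell^2k\,\xi\,T^{o(1)}.$$

For $\ell=\lfloor\xi^{-\epsilon}/k\rfloor$ with $\epsilon<\gamma$, the last term is negligible against $G_2(\ell)$. This gives the matching lower bound on $\Sigma$. ∎

### B. Variation in the fraction of strong cells

Below the threshold, the size of the clusters takes the place of $t^{1/z}$ at late times.

**Theorem 2.** *Let $\rho<1/2$ depend on $t$ so that $\xi_\rho=(1/2-\rho)^{-4/3}=t^{\chi}$, with a fixed $0<\chi<1/6$. Under the remaining assumptions of Theorem 1, Eq. (7) holds with $\xi=\xi_\rho$ in both pressure regimes.*

*Proof.* The percolation correlation length is $\xi_\rho^{1+o(1)}$. Strong crossings have probability bounded below on smaller scales, and strong connections decay exponentially on larger ones [19].

Hence (G3) holds with the required probability, because no strong cluster reaches distance $\Lambda/4$. Properties (G1) and (G2) and all weak crossings only become more likely as $\rho$ decreases. The strong crossings in $\mathcal E$ are at scale $\lambda$, below the correlation length.

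In place of Lemma 2(a), we use $\psi\le|\mathcal C|^2\le C\lambda^4$. This is smaller than $M'\ge c\lambda\sqrt T$, because $\chi<1/6$. The bound $M\le CT$ still holds, and the rest of the proof is unchanged. ∎

## V. Conclusions

We have derived intrinsic anomalous scaling from Darcy flow with short-range dichotomic noise, with all its exponents. The mechanism is that strong clusters fill ahead of the rest of the liquid. Their overhangs produce height jumps of size $\xi$ at spacing $\xi$, up to subpolynomial factors, and these jumps make the spectrum grow in time. The linearized interface equation cannot produce such growth.

The dynamic exponent changes from $d_w$ to $2(d_w-1)$ as the applied pressure rises above $-\eta_0$. The simulations of Ref. [6] show a similar change, from $z=3.0\pm0.1$ at that pressure to $z=4.0\pm0.1$ above it. We do not claim that they lie in the regime solved here. They include surface tension, use 35% strong cells, and measure larger roughness exponents.

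Our proofs require $\sigma=0$ and a fraction of strong cells at or near the threshold. The crossover to super-roughness at finite surface tension, and the experimental value $\alpha\simeq2$ [4], remain open.
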